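# Maximum edge-colored clustering by greedy repainting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane, Stanley, Sullivan and Veldt proved that maximum edge-colored clustering has a 154/405-approximation in graphs and a $(2/\mathrm e)^r/(r+1)$-approximation in hypergraphs of rank $r$. We prove both results by a short counting argument that uses no linear programming, probability or case analysis. The algorithm is deterministic and reaches the best known factor, $1/r$. Separately, we give a half-page proof of their edge-by-edge bound of 154/405 for their own rounding algorithm.

## 1. Introduction

An instance of MaxECC is a hypergraph $(V,E)$ whose edges are nonempty and have at most $r$ vertices. Each edge $e$ has a color $\ell(e)\in[k]$ and a weight $w_e\ge0$. By scaling, we take the weights to be integers, not all zero. A vertex coloring *satisfies* $e$ if every vertex of $e$ has color $\ell(e)$. Its *value* is the total weight of the satisfied edges, and OPT is the largest value. Graphs are the case $r=2$.

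The standard relaxation, whose optimum we call LP, is

$$
\max\sum_e w_ez_e\qquad\text{subject to}\qquad \sum_c x_v^c=1,\qquad z_e\le x_v^{\ell(e)}\ \ (v\in e),\qquad x,z\ge0 .
$$

### Known results

For graphs, successive rounding algorithms achieved the factors $1/\mathrm e^2$ [4], $7/23$ [2], $49/144$ [5] and $0.3622$ [3].

The main theorem of Crane, Stanley, Sullivan and Veldt [8] gives $154/405\approx0.380$. More precisely, their rounding satisfies each edge with probability at least $\frac{154}{405}z_e$. The proof uses four lemmas and three cases, the last of which has six subcases. They also obtain $(2/\mathrm e)^r/(r+1)$ for hypergraphs.

Srinivasan, Srinivasan and Wu [14] improved the hypergraph factor to $1/(r+1)$ and then to $(1-\mathrm e^{-r})/r$. The latter is about $0.432$ for graphs.

A stronger result is older, and seems to have been overlooked in this line of work. If colors are read as bidders and vertices as goods, MaxECC is welfare maximization with hypergraph valuations. For that problem, Abraham, Babaioff, Dughmi and Roughgarden [1, Theorem 4.1] obtained the factor $1/r$ in 2012. They solve the relaxation above, apply Kleinberg–Tardos rounding [11], and show that $e$ is satisfied with probability at least $z_e/|e|$. Shioura and Suzuki [13] also studied the case $r=2$ in the auction setting. The proof in [1] is the simplest earlier one that I know.

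### What is new

For $S\subseteq V$, let $w_c(S)$ be the total weight of the edges of color $c$ contained in $S$.

> **Repainting.** Start from any coloring and repeat the following step.
>
> Let the *price* $p(v)$ be the total weight of the currently satisfied edges containing $v$, and put $p(S)=\sum_{v\in S}p(v)$. Choose a color $c$ and a set $S\subseteq V$ that maximize $w_c(S)-p(S)$. Give every vertex of $S$ the color $c$.

**Theorem 1.** Each step can be carried out with $k$ minimum-cut computations. After $t$ steps the value is at least
$$\frac{1-\mathrm e^{-rt/k}}{r}\,\mathrm{OPT}.$$
Once $t>\frac kr\ln\sum_e w_e$, the value is at least $\mathrm{OPT}/r$.

Taking $t=k$ already gives both approximation factors of [8], because

$$
\frac{1-\mathrm e^{-2}}2>0.43>\frac{154}{405}
\qquad\text{and}\qquad
\frac{1-\mathrm e^{-r}}r\ge\frac1{r+1}>\frac{(2/\mathrm e)^r}{r+1}.
$$

Polynomially many steps give the factor $1/r$ of [1].

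The factor $1/r$ is not new. The contribution is the proof, which to my knowledge is new. The rounding calculation in [1] is short, but the full argument needs a relaxation, a polynomial-time LP solver, a random process with a bound on its stopping time, and a conditional-probability computation. Its guarantee holds in expectation. Here two counting inequalities replace these ingredients, and the guarantee holds on every run. The only outside fact used is that a minimum cut can be found in polynomial time.

Section 2 is the entire proof. Sections 3 and 4 recover the two finer forms of the theorem of [8]: the comparison with LP, and the edge-by-edge statement about their particular algorithm. No lemma from [1], [8] or [14] is used.

### Credit for ideas

Recoloring a set with one color, and testing such moves on the optimal color classes, comes from the expansion moves of Boykov, Veksler and Zabih [7]. Letting a bidder take its best bundle at prices set by the current allocation appears in Dobzinski, Nisan and Schapira [9], for valuations without complements. Feldman, Gravin and Lucier [10] use item prices for hypergraph valuations. The cut network below is that of Rhys [12] and Balinski [6].

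## 2. Proof of Theorem 1

Consider one step. Let $W$ be the current value, let $(c,S)$ be the chosen pair, and put $g=w_c(S)-p(S)$. The empty set is a candidate, so $g\ge0$.

**The step gains at least $g$.** The satisfied edges that meet $S$ weigh at most $p(S)$. All other satisfied edges stay satisfied. In addition, every edge of color $c$ inside $S$ is satisfied after the step. So the new value $W'$ obeys

$$
W'\ \ge\ W-p(S)+w_c(S)\ =\ W+g. \tag{1}
$$

**The gain is large when $W$ is small.** Let $O_1,\dots,O_k$ be the color classes of an optimal coloring. Each pair $(i,O_i)$ is a candidate, and each satisfied edge is counted at most $r$ times in $p(V)$. Hence

$$
kg\ \ge\ \sum_{i=1}^k\bigl(w_i(O_i)-p(O_i)\bigr)\ =\ \mathrm{OPT}-p(V)\ \ge\ \mathrm{OPT}-rW. \tag{2}
$$

**Conclusion.** Call $D=\max(0,\mathrm{OPT}-rW)$ the deficit. By (2) and $g\ge0$ we have $g\ge D/k$. Then (1) gives

$$
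\mathrm{OPT}-rW'\ \le\ (1-r/k)\,D\ \le\ \mathrm e^{-r/k}D .
$$

So after $t$ steps the deficit is at most $\mathrm e^{-rt/k}\,\mathrm{OPT}$, which is the first bound. If $t>\frac kr\ln\sum_e w_e$, the deficit is a nonnegative integer less than 1, so it is zero.

**Finding the step.** For each color $c$, build a network with the following arcs:

- from the source to each edge $e$ of color $c$, with capacity $w_e$;
- from each such $e$ to each vertex $v\in e$, with infinite capacity;
- from each vertex $v$ to the sink, with capacity $p(v)$.

Fix the set $S$ of vertices on the source side of a cut. Only edges inside $S$ can join that side at finite cost, and it is cheapest for all of them to do so. The cut then costs $w_c(V)-\bigl(w_c(S)-p(S)\bigr)$. Thus a minimum cut gives the best $S$ for color $c$, and we take the best of the $k$ colors. ∎

## 3. The same bound against the relaxation

**Proposition 2.** After $t$ repainting steps, the value is at least $\frac{1-\mathrm e^{-rt/k}}r\,\mathrm{LP}$.

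*Proof.* Let $(x,z)$ be an optimal solution of the relaxation. For $\theta\in[0,1]$, use the candidates $O_i(\theta)=\{v:x_v^i>\theta\}$ in the first inequality of (2). A vertex $v$ lies in $O_i(\theta)$ exactly when $\theta<x_v^i$. An edge $e$ lies inside $O_{\ell(e)}(\theta)$ whenever $\theta<z_e$. Integrating over $\theta$ gives

$$
kg\ \ge\ \sum_e w_ez_e-\sum_v p(v)\sum_i x_v^i\ =\ \mathrm{LP}-p(V)\ \ge\ \mathrm{LP}-rW .
$$

The deficit $\max(0,\mathrm{LP}-rW)$ therefore decays exactly as before. ∎

The algorithm still never solves the relaxation.

## 4. The edge-by-edge theorem for the original algorithm

This section is independent of Sections 2 and 3. We first recall Algorithm 2 of [8], generating its random order of the colors in the standard way, by random arrival times.

Let $(x,z)$ be feasible for the relaxation. Each color $i$ draws a threshold $\alpha_i$ and a time $\tau_i$, all independent and uniform in $[0,1]$. A vertex $v$ *wants* $i$ if $\alpha_i<x_v^i$. Color $i$ is *strong* at $v$ if $x_v^i\ge2/3$, and *weak* otherwise. Each vertex takes the earliest weak color that it wants. Failing that, it takes its strong color if it has one, and an arbitrary color otherwise.

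**Theorem 3** (Crane, Stanley, Sullivan and Veldt). This algorithm satisfies each edge $e=\{u,v\}$ with probability at least $\frac{154}{405}z_e$.

*Proof.* Let $c=\ell(e)$ and assume $z_e>0$. Condition on the event $\alpha_c<z_e$, which has probability $z_e$ and makes both endpoints want $c$. Condition also on $\tau_c=t$.

For an endpoint $a$, put $s_a=1$ if $c$ is strong at $a$, and $s_a=t$ otherwise. For $i\ne c$, put $y_a^i=x_a^i$ if $i$ is weak at $a$, and $y_a^i=0$ otherwise. Say that $i$ *blocks* $a$ if $\alpha_i<y_a^i$ and $\tau_i\le s_a$. An endpoint that no color blocks receives $c$.

**Separating the endpoints.** Color $i$ blocks $a$ with probability $s_ay_a^i$. It blocks both endpoints with probability

$$\min(s_u,s_v)\,\min(y_u^i,y_v^i)\ \ge\ (s_uy_u^i)(s_vy_v^i).$$

By inclusion–exclusion, it blocks neither with probability at least $(1-s_uy_u^i)(1-s_vy_v^i)$. Different colors are independent, so $e$ is satisfied with conditional probability at least

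$$
F_uF_v,\qquad\text{where}\quad F_a=\prod_{i\ne c}(1-s_ay_a^i).
$$

**Bounding one endpoint.** We use the union bound $\prod(1-q_i)\ge1-\sum q_i$ for $q_i\in[0,1]$. If $c$ is strong at $a$, then $\sum_{i\ne c}y_a^i\le1/3$, so $F_a\ge2/3$.

Suppose that $c$ is weak at $a$. The numbers $y_a^i$ lie in $[0,2/3]$ and sum to at most 1. Append more numbers from $[0,2/3]$ to make the sum exactly 1, which can only lower the product. Some of the numbers have a sum $b\in[1/3,2/3]$: take a single number that is at least $1/3$, or, if there is none, add numbers until their sum first reaches $1/3$. Applying the union bound to this group and to the rest gives

$$
F_a\ \ge\ (1-tb)\bigl(1-t(1-b)\bigr)\ =\ 1-t+b(1-b)t^2\ \ge\ 1-t+\tfrac29t^2\ =:\ h(t).
$$

**Averaging over $t$.** According as $c$ is strong at two, one or none of the endpoints, $\int_0^1F_uF_v\,dt$ is at least

$$
\frac49=\frac{180}{405},\qquad
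\frac23\int_0^1h=\frac{155}{405},\qquad\text{or}\qquad
\int_0^1h^2=1-1+\frac{13}{27}-\frac19+\frac4{405}=\frac{154}{405}.
$$

Multiplying by $z_e$ finishes the proof. ∎

**Remark.** In the hypergraph algorithm of [8] (their Algorithm 1), each vertex takes the earliest color that it wants. Let $N$ count the colors other than $\ell(e)$ that are wanted by some vertex of $e$. Then $\mathbb E N\le r$, and $N$ is independent of $\alpha_{\ell(e)}$ and of the times. By Jensen's inequality, $e$ is satisfied with probability at least $z_e\,\mathbb E\frac1{1+N}\ge\frac{z_e}{r+1}$. This is the factor $1/(r+1)$ of [14], and it implies the edge-by-edge hypergraph bound of [8].
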